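\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hc}{\mathcal{H}}
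\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\Mul}{\operatorname{Mul}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Loose}{\mathbb{L}\mathsf{oose}}
\newcommand{\Tight}{\mathbb{T}\mathsf{ight}}
\newcommand{\Prof}{\mathbb{P}\mathsf{rof}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\proto}{\nrightarrow}
\newcommand{\bito}{\rightsquigarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\define}[1]{\textbf{#1}}

\title{Composition of twisted bimodules and loose Yoneda theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twisted bimodules, also studied as loose bimodules and as double profunctors,
are the profunctors of a loose Yoneda theory for double categories. Their tensor
product is not associative in general. In this paper, we determine exactly when
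it is. There is a largest class of double categories, containing the ordinary
categories, on which twisted bimodules compose, and we describe it by an
elementary condition on pairs of tight morphisms. The same condition governs
right Kan extensions. If the class is to be closed under products and loose
duals, it shrinks to the equipments, up to splitting of idempotent cells. On
equipments we prove that the whole calculus is equivalent to that of the loose
bicategories. Finally, we prove a Diaconescu theorem for twisted presheaves on
an arbitrary double category and characterize the double categories whose
twisted presheaves form a 2-topos.
\end{abstract}

\tableofcontents

\section{Introduction}

Presheaves owe much of their usefulness to the calculus of profunctors, in which
restriction, Kan extension, and weighted colimits are all instances of one
associative composition and its adjoints. A double category has two directions
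in which to look for such a calculus. The tight Yoneda theory is due to Par\'e
\cite{Par11}; see also \cite{Ark25}. The loose direction was considered for
strict double categories by Fiore, Gambino, and Kock \cite{FGK12}. For pseudo
double categories, Lambert, Myers, and Patterson \cite{LMP26} have recently
supplied its basic objects, the \emph{twisted copresheaves} and \emph{twisted
bimodules}. They leave the Yoneda theory itself open, and they name compact
double categories and double toposes among its intended applications.

The Yoneda lemma turns out to cause no difficulty. The obstacle is composition.
A twisted bimodule is a weak profunctor internal to $\Cat$, and the usual proof
that internal profunctors compose associatively \cite[Chapter 2]{Joh77} needs
colimits that are stable under pullback. Colimits in $\Cat$ are not stable, and
the resulting trouble with double profunctors is well known \cite{nLab}. It can
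be seen in the double category having only the tight morphisms $0\to1\to2$. Its
twisted copresheaves are the categories over the ordinal $[2]$, and tensoring is
pullback. The ordinal is the pushout of its edges $01$ and $12$, but pulling back
to the edge $02$ destroys this pushout.

We determine exactly where this failure occurs. We introduce a condition on a
composable pair of tight morphisms $f,g$, called being \emph{hinged}, which says
roughly that $f$ has a companion as far as $g$ can detect, or that $g$ has a
conjoint as far as $f$ can detect. Our main result
(Theorem~\ref{thm:classes}) concerns any class $\Kc$ of double categories that
contains the finite posets, placed in the loose direction.
\begin{enumerate}[(i)]
\item Twisted bimodules compose on $\Kc$ if and only if each member of $\Kc$ and
its loose dual are hinged.
\item When $\Kc$ is closed under products, they compose if and only if all
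members have companions or all members have conjoints, up to splitting of
idempotent cells.
\item When $\Kc$ is closed under products and loose duals, they compose if and
only if all members are equipments, again up to splitting of idempotent cells.
\end{enumerate}
Products and loose duals are needed even to write down the twisted Hom functor.
Thus the third statement derives the notion of equipment from the demands of
loose Yoneda theory alone. The same classification holds for strict double
profunctors (Corollary~\ref{cor:strict}).

The proof passes through a property of twisted copresheaves. These are by
definition lax with respect to tight composition. We show that a double category
is hinged exactly when all of its twisted copresheaves are nevertheless strong,
and that this is equivalent to the existence of composites, of internal homs,
and of right Kan extensions (Theorem~\ref{thm:main}).

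Several ingredients are classical. The link between strongness and stability of
colimits is the theorem of Giraud and Conduch\'e \cite{Gir64,Con72}. We express
composition by a universal property, following Hermida \cite{Her00} and
Cruttwell and Shulman \cite{CS10}. The problem should be distinguished from that
of composing modules between lax functors on a fixed double category, studied by
Par\'e \cite{Par13} and by Carlson and Thompson \cite{CT26}, where factorization
conditions on cells also appear. There one composes along a functor, and here
along a double category.

\subsection{Applications to double toposes}

The closing outlook of \cite{LMP26} proposes a theory of flatness for twisted
functors, modeled on Diaconescu's theorem \cite{Dia75}. We prove such a theorem
with no hypothesis on the double category $\A$
(Theorem~\ref{thm:diaconescu}). Geometric morphisms from a Grothendieck 2-topos
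to the 2-category of twisted presheaves on $\A$ correspond to flat
pseudofunctors on the \emph{loose bicategory} of $\A$ that invert an explicit
family of comparisons. The tight morphisms therefore impose conditions on a
geometric morphism but contribute no data to it. As a consequence, twisted
presheaves form a 2-topos only when they coincide with presheaves on the loose
bicategory, and we give an elementary criterion for this to happen
(Theorem~\ref{thm:topos}).

\subsection{Applications to compact double categories}

Every equipment satisfies that criterion. On equipments, twisted bimodules and
all their multimorphisms are thus equivalent to their bicategorical counterparts
(Theorem~\ref{thm:collapse}). This extends the analysis of twisted functors on
equipments in \cite[\S2.4]{LMP26}, and it is related in spirit to the universal
property of quintets \cite{GP04}. In particular, a twisted adjunction between
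equipments is precisely a biadjunction between their loose bicategories. The
same holds for the two-variable adjunction in Patterson's definition of a
compact double category \cite{Pat24}.

\subsection{Conventions}

We follow the notation of \cite{LMP26}. Double categories and double functors
are pseudo, and associators and unitors are suppressed in calculations. Double
categories and their bimodules are small; large examples are accommodated by
enlarging the universe. Both tight composition $f\cdot g$ and loose composition
$m\odot n$ are diagrammatic. A cell $\alpha:m\To n$ lies \define{over} $(f,g)$ if
its source is the arrow $f$ and its target is the arrow $g$. Thus $\id_f$ lies
over $(f,f)$. The loose dual $\A^\co$ exchanges sources and targets. The loose
bicategory $\Lb\A$ is regarded as the sub-double category of $\A$ having only
identity arrows. A category $K$ determines double categories $\Loose(K)$ and
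$\Tight(K)$, concentrated in the indicated directions.

We write $M*N$ for the strict pullback of $M$ and $N$ over the category of
objects of the double category between them. A morphism of a category over a
base is \define{vertical} if it lies over an identity. The 2-cells of a slice
$\Cat/Z$ are the vertical natural transformations.

\section{Twisted bimodules and their multimorphisms}

In this section we restate the definitions in a form suited to calculation, say
what it means for bimodules to compose, and prove the Yoneda lemma.

\subsection{Twisted functors as actions}

A \define{twisted copresheaf} $F$ on $\A$ assigns a category to each object, a
profunctor to each arrow, a functor to each proarrow, and a transformation to
each cell. It is normal lax on arrows and pseudo on proarrows. We also write $F$
for its total category over $\A_0$, whose fiber over $x$ is $Fx$ and whose
morphisms over $f$ are the elements of $Ff$. The remaining data form a functor
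\[
F*\A_1\to F,\qquad (a,m)\mapsto a\odot m,\qquad (u,\alpha)\mapsto u\odot\alpha,
\]
over the target functor, together with vertical natural isomorphisms
$(a\odot m)\odot n\cong a\odot(m\odot n)$ and $a\odot\id\cong a$ satisfying the
pentagon and triangle laws. This is the description by pseudo-algebras in
\cite[\S6]{LMP26}. Functoriality of the action is the interchange law
\[
(u\odot\alpha)\cdot(v\odot\alpha')=(u\cdot v)\odot(\alpha\cdot\alpha').
\]
In the same terms, a strong natural transformation \cite[\S4]{LMP26} is a functor
$\phi$ over $\A_0$ with a coherent vertical natural isomorphism
$\phi(a\odot m)\cong\phi(a)\odot m$. A modification is a vertical natural
transformation compatible with these isomorphisms.

A \define{twisted presheaf} on $\A$ is a twisted copresheaf on $\A^\co$, so that
$\A$ acts on the left. Twisted presheaves, strong transformations, and
modifications form a 2-category $\Psh(\A)$. Its products, inserters, equifiers,
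and coproducts are formed in $\Cat/\A_0$. By transport of structure, a morphism
is an equivalence if and only if it is fully faithful as a functor and
essentially surjective on each fiber.

A \define{twisted bimodule} $M:\A\bito\B$ is a twisted copresheaf on
$\A^\co\times\B$. As is customary for bimodules over monoidal categories, we
present its action by the two one-sided actions and the isomorphism
$(p\odot m)\odot q\cong p\odot(m\odot q)$ between them. Conversely, such data,
subject to the pentagon and triangle laws, give an action of the product by the
coherence theorem for bicategories. In this presentation twisted bimodules are
the pseudo-bimodules of \cite{BCLM25}. We regard copresheaves as bimodules
$\one\bito\A$, presheaves as bimodules $\A\bito\one$, and categories as bimodules
$\one\bito\one$.

\subsection{Composites and extensions}

\begin{definition}[Multimorphism]
Let $M_i:\B^{i-1}\bito\B^i$, for $1\le i\le n$, and $X:\B^0\bito\B^n$ be twisted
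bimodules. A \define{multimorphism} $\phi:(M_1,\dots,M_n)\to X$ is a functor
$M_1*\dots*M_n\to X$ over $\B^0_0\times\B^n_0$ together with a vertical natural
isomorphism, called a \define{move}, at each of the $n+1$ boundaries:
\begin{align*}
\phi(p\odot m_1,\dots,m_n)&\cong p\odot\phi(m_1,\dots,m_n),\\
\phi(\dots,m_i\odot p,m_{i+1},\dots)&\cong\phi(\dots,m_i,p\odot m_{i+1},\dots),\\
\phi(m_1,\dots,m_n\odot p)&\cong\phi(m_1,\dots,m_n)\odot p.
\end{align*}
Two axioms are required, modulo associators and unitors.
\begin{enumerate}[label=(M\arabic*)]
\item Moving a composite proarrow is the same as moving its factors in turn, and
moving an identity proarrow is the identity.
\item Moves at different boundaries commute.
\end{enumerate}
Multimorphisms, and vertical natural transformations commuting with the moves,
form a category $\Mul(M_1,\dots,M_n;X)$.
\end{definition}

For $n=1$ these are the strong transformations and modifications. Multimorphisms
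can be substituted into one another in the evident way.

\begin{definition}[Composites and extensions]\label{def:composite}
A multimorphism $\tau:(M,N)\to T$ is a \define{composite} if substitution
\[
\Mul(\vec P,T,\vec Q;X)\to\Mul(\vec P,M,N,\vec Q;X)
\]
is an equivalence for all $X$ and all possibly empty strings $\vec P,\vec Q$. A
multimorphism $e:(M,H)\to N$ is an \define{extension}, and we write $H=[M,N]$, if
substitution
\[
\Mul(\vec P;H)\to\Mul(M,\vec P;N)
\]
is an equivalence for all nonempty strings $\vec P$.

Twisted bimodules \define{compose on} a class $\Kc$ of double categories if every
composable pair has a composite when all boundaries, including those of
$\vec P$, $\vec Q$, and $X$, are restricted to $\Kc$.
\end{definition}

With empty strings, the condition says that $T$ is the tensor product of $M$ and
$N$. The other cases say that every bracketing of an iterated tensor product
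represents the same multimorphisms. This is the usual way to state coherent
associativity as a property \cite{Her00,CS10}.

To recognize composites, fix $M:\A\bito\B$ and $N:\B\bito\Cc$. Let $U$ be a
category over $\A_0$, let $V$ be a category over $\Cc_0$, let $U\times V\to Z$ be
a functor, and let $X$ be a category over $Z$. A \define{balanced functor}
$U*M*N*V\to X$ is a functor over $Z$ with a move at $\B$ satisfying (M1).
Morphisms of balanced functors are vertical transformations commuting with the
moves. Call $\tau:(M,N)\to T$ \define{universal at} $(U,V)$ if, for all such $Z$
and $X$, it induces an equivalence from $(\Cat/Z)(U*T*V,X)$ to the category of
balanced functors.

\begin{lemma}[Recognizing composites]\label{lem:recognize}
Suppose that $\tau$ is universal at $(U,V)$ whenever $U$ is $\A_0$ or a twisted
copresheaf on $\A$, and $V$ is $\Cc_0$ or a twisted presheaf on $\Cc$. Then
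$\tau$ is a composite.
\end{lemma}
\begin{proof}
Let $U$ and $V$ be the pullbacks of the strings $\vec P$ and $\vec Q$. They are
of the stated kind, through the actions on their last and first factors. They
remain so when categories of proarrows are inserted at any of their boundaries.

Given $\phi:(\vec P,M,N,\vec Q)\to X$, its underlying balanced functor is
isomorphic to $\psi\tau$ for some functor $\psi$. Transport the other moves of
$\phi$ along this isomorphism. By (M2), each is a morphism of balanced functors.
Its domain and codomain are identified, using the outer moves of $\tau$ where
necessary, with the restrictions along $\tau$ of the domain and codomain required
of the corresponding move for $\psi$. By full faithfulness it descends uniquely
to $\psi$, and by faithfulness the axioms descend too. Thus substitution is
essentially surjective. A morphism $\psi\tau\to\psi'\tau$ descends uniquely in
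the same way, and faithfulness shows that the result commutes with the moves.
\end{proof}

\subsection{The loose Yoneda lemma}

Objects alone do not suffice to probe a twisted presheaf, so we also use
representables on diagrams of arrows.

\begin{construction}[Representables]
For a functor $K\to\A_0$, let
\[
R^K:=\A_1*K\qquad\text{and}\qquad R_K:=K*\A_1
\]
be the twisted presheaf and copresheaf on which $\A$ acts by loose composition.
For a category $F$ over $\A_0$, let $F|_K$ be its pullback to $K$. We identify an
object, an arrow, or a string of $n$ arrows with a functor out of $[0]$, $[1]$,
or $[n]$. Thus $R^x=\A(-,x)$ and $R_x=\A(x,-)$ are the twisted representables of
\cite{LMP26}. Notice that
\begin{equation}\label{eq:swap}
R^{K'}|_K=K*\A_1*K'=R_K|_{K'}.
\end{equation}
\end{construction}

\begin{lemma}[Loose Yoneda]\label{lem:yoneda}
Let $\A$ be a double category and let $K$ be a category over $\A_0$.
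\begin{enumerate}[(i)]
\item For a twisted presheaf $F$, evaluation at identity proarrows is an
equivalence
\[\Psh(\A)(R^K,F)\simeq(\Cat/\A_0)(K,F).\]
\item For a double functor $J:\D\to\A$ and a bimodule $N:\A\bito\Cc$, the action
$(\A(J-,=),N)\to N(J-,=)$ is a composite.
\item For a twisted copresheaf $P$ and a category $X$, the action of $P$ induces
an equivalence $\Cat(P|_K,X)\simeq\Mul(P,R^K;X)$.
\end{enumerate}
The equivalences in (i) and (iii) are natural in $K$.
\end{lemma}
\begin{proof}
Part (i) is the universal property of a free pseudo-algebra. The inverse sends
$h:K\to F$ to $(p,k)\mapsto p\odot h(k)$, and the two round trips are isomorphic
to identities by the unitor of $F$ and by
$\phi(p,k)\cong p\odot\phi(\id,k)$.

For (ii), the action is universal at every $(U,V)$. Indeed, a balanced functor
$\phi$ on $U*\A_1*N*V$ gives the functor $(u,n,v)\mapsto\phi(u,\id,n,v)$. Its move
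supplies an isomorphism $\phi(u,p,n,v)\cong\phi(u,\id,p\odot n,v)$, which is a
morphism of balanced functors by (M1). The other round trip is isomorphic to the
identity by the unitor of $N$. Now apply Lemma~\ref{lem:recognize}. Part (iii) is
the mirror image of this calculation.
\end{proof}

In particular, twisted Homs are always units for composition.

\begin{corollary}\label{cor:spine}
For a string of arrows $\sigma=(x_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}x_n)$,
the presheaf $R^\sigma$ is the iterated bipushout of
$R^{f_1}\leftarrow R^{x_1}\to R^{f_2}\leftarrow\cdots\to R^{f_n}$.
\end{corollary}
\begin{proof}
A lift of $\sigma$ to $F$ is a family of lifts of the $f_i$ that agree at their
endpoints. This strict pullback is a bipullback, since evaluation at an endpoint
is an isofibration to the fiber. Apply Lemma~\ref{lem:yoneda}(i).
\end{proof}

\section{Hinged double categories}

We now introduce the elementary condition and show that it makes the laxity of
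twisted copresheaves disappear.

\subsection{Definition and examples}

\begin{definition}[Weak companions and conjoints]
An arrow $f$ has a \define{weak companion} if $\id_f$ is the composite of a cell
over $(1,f)$ followed by a cell over $(f,1)$. It has a \define{weak conjoint} if
$\id_f$ is the composite of a cell over $(f,1)$ followed by a cell over $(1,f)$.
A \define{weak equipment} is a double category in which every arrow has both.
\end{definition}

\begin{remark}[Splitting idempotents]
A weak companion $\id_f=\beta\cdot\varepsilon$ satisfies one of the two companion
identities. By interchange, the globular cell $e:=\beta\odot\varepsilon$ satisfies
\[
e\cdot e=\beta\odot(\beta\cdot\varepsilon)\odot\varepsilon=e,\qquad
\beta\cdot e=\beta.
\]
If $e=r\cdot s$ with $s\cdot r=1$, then $\beta\cdot r$ and $s\cdot\varepsilon$
satisfy both identities. So when globular idempotents split, as they do for
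spans, relations, and profunctors, a weak equipment is an equipment in the usual
sense \cite{Shu08}.
\end{remark}

\begin{definition}[Hinges]\label{def:hinge}
Let $x\xrightarrow{f}y\xrightarrow{g}z$ be arrows. A \define{factorization} of
$(f,g)$ consists of a proarrow $m:y\proto y$ and cells
\[
\alpha:\id_x\To m\ \text{ over }(f,f),\qquad
\alpha':m\To\id_z\ \text{ over }(g,g),\qquad
\alpha\cdot\alpha'=\id_{f\cdot g}.
\]
A morphism of factorizations is a globular cell $\theta:m_1\To m_2$ with
$\alpha_1\cdot\theta=\alpha_2$ and $\theta\cdot\alpha_2'=\alpha_1'$. A
factorization is a \define{hinge} if either
\begin{enumerate}[label=(H\arabic*)]
\item $\alpha=\beta\cdot\varepsilon$, with $\beta$ over $(1,f)$ and $\varepsilon$
over $(f,1)$; or
\item $\alpha'=\varepsilon\cdot\gamma$, with $\varepsilon$ over $(g,1)$ and
$\gamma$ over $(1,g)$.
\end{enumerate}
The pair $(f,g)$ is \define{hinged} if the trivial factorization
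$(\id_y,\id_f,\id_g)$ is joined to a hinge by a zigzag of morphisms. A double
category is \define{hinged} if all its composable pairs of arrows are.
\end{definition}

Regrouping the three cells of a hinge gives a consequence that we use repeatedly:
\begin{equation}\label{eq:dichotomy}
\id_{f\cdot g}=\delta\cdot\delta',\qquad\text{with $\delta,\delta'$ over }\
(1,f),(f\cdot g,g)\ \text{ or over }\ (f\cdot g,f),(1,g).
\end{equation}

\begin{example}[Companions and conjoints]\label{ex:companions}
If $f$ has a weak companion or $g$ has a weak conjoint, the trivial factorization
is itself a hinge. The loose dual exchanges weak companions and weak conjoints.
Hence, if all arrows of $\A$ have weak companions, or all have weak conjoints,
then both $\A$ and $\A^\co$ are hinged.
\end{example}

\begin{example}[Tight categories]
In $\Tight(K)$, a pair is hinged just when one of its members is an identity.
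Thus $\Tight([1])$ is hinged and $\Tight([2])$ is not.
\end{example}

\begin{example}[A nontrivial hinge]
In the double category of relations, take $x=\{0\}$, $y=\{0,1\}$, and $z=\{*\}$,
with the inclusion $f:x\to y$ and the map $g:y\to z$. Keep the arrows generated
by these, the identity relations, the total relations $x\proto y$, $y\proto x$,
and $y\proto y$, and all cells with such boundaries. The total relation on $y$ is
a hinge for $(f,g)$ and receives a morphism from the trivial factorization. So
this double category is hinged, and it is isomorphic to its loose dual. Yet none
of $f$, $g$, and $f\cdot g$ has a weak companion or a weak conjoint.
\end{example}

\begin{example}[Lenses and charts]
The double category of arenas in systems theory \cite{Mye21,LM25} has pairs of
sets $(A^-,A^+)$ as objects. Its arrows are the charts
$(A^+\to B^+,\ A^+\times A^-\to B^-)$ and its proarrows are the lenses
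$(A^+\to B^+,\ A^+\times B^-\to A^-)$. In any cell, the square of first components
commutes. Take charts $(\emptyset,1)\to(1,1)\to(1,2)$. Condition (H1) would need
a lens $(\emptyset,1)\proto(1,1)$, and (H2) would factor the identity of the set
$2$ through $1$. This double category is therefore not hinged.
\end{example}

\subsection{Strong twisted copresheaves}

A twisted copresheaf $F$ is \define{strong} if its comparisons
$Ff\odot Fg\to F(f\cdot g)$ are invertible. By the coend formula, invertibility at
$(f,g)$ says the following. Each morphism $w$ over $f\cdot g$ can be written as
$u\cdot v$, with $u$ over $f$ and $v$ over $g$, and any two such
\define{decompositions} are joined by a zigzag of compatible vertical morphisms.
This is the condition of Giraud and Conduch\'e \cite{Gir64,Con72}, whose theorem
states that it holds for all pairs if and only if pullback along $F\to\A_0$ has a
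right adjoint. Since pullback always preserves tensors with categories, it then
preserves all strict weighted colimits.

\begin{lemma}\label{lem:pushout}
The comparison of $F$ at $(f,g)$ is invertible if and only if $F|_{f,g}$ is the
bipushout in $\Cat$ of $F|_f\leftarrow F|_y\to F|_g$.
\end{lemma}
\begin{proof}
The two functors are injective on objects, so their strict pushout is a
bipushout. It is the category over $[2]$ with the same objects as $F|_{f,g}$ and
the same morphisms, except that those over $0\to2$ are the elements of
$Ff\odot Fg$. Its comparison with $F|_{f,g}$ is thus an equivalence just when
$Ff\odot Fg\to F(f\cdot g)$ is invertible.
\end{proof}

\begin{proposition}[Hinges and strongness]\label{prop:hinge}
For a composable pair $(f,g)$ in $\A$, the following are equivalent.
\begin{enumerate}[(i)]
\item The pair is hinged.
\item The comparison at $(f,g)$ of every twisted copresheaf is invertible.
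\item The comparisons at $(f,g)$ of $R_{f\cdot g}$ and $R_{f,g}$ are invertible.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i), and let $w:a\to c$ lie over $f\cdot g$ in a twisted copresheaf.
Suppose first that the hinge $(m,\alpha,\alpha')$ satisfies (H1). By interchange,
\begin{equation}\label{eq:canonical}
w=w\odot\id_{f\cdot g}
=(1_a\odot\beta)\cdot\bigl(w\odot(\varepsilon\cdot\alpha')\bigr).
\end{equation}
This is a decomposition of $w$. Let $w=u\cdot v$ be any other, with middle object
$b$. Each factorization $(m_1,\alpha_1,\alpha_1')$ of $(f,g)$ gives a
decomposition $(u\odot\alpha_1,v\odot\alpha_1')$ of $w$ through $b\odot m_1$, and
each morphism $\theta$ of factorizations gives a morphism $1_b\odot\theta$ of
decompositions. The trivial factorization gives $(u,v)$, up to the unitor. So
$(u,v)$ is joined to $(u\odot\alpha,v\odot\alpha')$. Finally, the vertical
morphism $u\odot\varepsilon$ joins \eqref{eq:canonical} to the latter, because
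\[
(1_a\odot\beta)\cdot(u\odot\varepsilon)=u\odot\alpha,\qquad
(u\odot\varepsilon)\cdot(v\odot\alpha')=w\odot(\varepsilon\cdot\alpha').
\]
If the hinge satisfies (H2), use instead the decomposition
$(w\odot(\alpha\cdot\varepsilon),\,1_c\odot\gamma)$, which receives the morphism
$v\odot\varepsilon$ from $(u\odot\alpha,v\odot\alpha')$. This proves (ii), and
(ii) contains (iii).

Assume (iii). In $R_{f,g}=[2]*\A_1$, consider the morphism
$w=(0\to2,\id_{f\cdot g})$. The middle object of a decomposition of $w$ has an
index in $\{0,1,2\}$. The decompositions of index $1$, and the morphisms between
them, are exactly the factorizations of Definition~\ref{def:hinge}. The morphism
$w$ comes from $R_{f\cdot g}$, where it has a decomposition by hypothesis. Hence
it has a decomposition of index $0$ or $2$ in $R_{f,g}$. Again by hypothesis, a
zigzag leads from the trivial factorization to this decomposition.

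Let $(m,\alpha,\alpha')$ be the last term before the zigzag first leaves index
$1$. If the next term has index $0$, the connecting morphism points into $m$ and
is a cell $\varepsilon$ over $(f,1)$ through which $\alpha$ factors. This is (H1).
If the next term has index $2$, the connecting morphism points out of $m$ and is
a cell over $(g,1)$ through which $\alpha'$ factors. This is (H2).
\end{proof}

\section{Composition of twisted bimodules}

We construct composites and extensions under the hypothesis of strongness, and
then show that the hypothesis is necessary.

\subsection{Tensor and extension constructions}

\begin{construction}[Tensor product]\label{con:tensor}
Let $M:\A\bito\B$ and $N:\B\bito\Cc$, and suppose that all twisted copresheaves
on $\A$ and all twisted presheaves on $\Cc$ are strong. Let $\tau:M*N\to T$ freely
adjoin a natural isomorphism
\[
\tau(m\odot q,n)\cong\tau(m,q\odot n)
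\]
subject to (M1). This is a strict weighted colimit in
$\Cat/(\A_0\times\Cc_0)$, namely an iso-coinserter followed by two coequifiers.
For $U$ and $V$ as in Lemma~\ref{lem:recognize}, the Giraud--Conduch\'e theorem
shows that $U*(-)*V$ preserves this colimit. Thus
\begin{equation}\label{eq:balanced}
(\Cat/Z)(U*T*V,X)\cong\{\text{balanced functors }U*M*N*V\to X\}
\end{equation}
is an isomorphism of categories.

Taking $U=\A_1$ or $V=\Cc_1$, define actions on $T$ by
\[
p\odot\tau(m,n):=\tau(p\odot m,n),\qquad\tau(m,n)\odot r:=\tau(m,n\odot r).
\]
The first right-hand side is balanced through
$p\odot(m\odot q)\cong(p\odot m)\odot q$ and the move of $\tau$. Axiom (M1) for it
follows from the pentagon for $(p,m,q,q')$ and the unit laws. The associator of
the left action on $M$ is a morphism of balanced functors by the pentagon for
$(p,p',m,q)$, so it descends to $T$. The unitor and the right action are treated
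in the same way, and the two actions commute strictly. The pentagon and triangle
laws are inherited because $\tau$ is surjective on objects. So $T:\A\bito\Cc$ is
a twisted bimodule, and $\tau$ is a multimorphism whose outer moves are
identities. By \eqref{eq:balanced} and Lemma~\ref{lem:recognize}, it is a
composite.
\end{construction}

For extensions, fix $M:\D\bito\A$ and $N:\D\bito\Cc$. Given a category $K$ over
$\A_0\times\Cc_0$, let $\Hc(K)$ be the category of functors $M*K\to N$ over
$\D_0\times\Cc_0$ equipped with a move at $\D$ satisfying (M1). We say that $\Hc$
is \define{Segal} if, whenever $K=[n]$, restriction identifies the objects of
$\Hc(K)$ with the families of objects on the $n$ consecutive edges that agree on
common vertices.

\begin{lemma}[Extension construction]\label{lem:extension}
If $\Hc$ is Segal, then the extension $[M,N]$ exists. This is the case whenever
all twisted copresheaves on $\A$ are strong.
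\end{lemma}
\begin{proof}
The pairs consisting of a functor $\sigma:[n]\to\A_0\times\Cc_0$ and an object of
$\Hc(\sigma)$ form a simplicial set. By the Segal condition it is the nerve of a
category $H$ over $\A_0\times\Cc_0$. For any $K$, an object of $\Hc(K)$ is the
same as a compatible family of objects on the simplices of $K$, since its data
and axioms involve only objects, morphisms, and composable pairs of $K$. So it is
the same as a functor $K\to H$ over the base. Morphisms of $\Hc(K)$ are objects of
$\Hc(K\times[1])$. We obtain a natural isomorphism of categories
\begin{equation}\label{eq:represent}
\Hc(K)\cong\bigl(\Cat/(\A_0\times\Cc_0)\bigr)(K,H),
\end{equation}
with a universal element $e:M*H\to N$.

Use \eqref{eq:represent} to define actions on $H$ by
\[
e(m,q\odot h):=e(m\odot q,h),\qquad e(m,h\odot r):=e(m,h)\odot r.
\]
The associators and unitors of the right actions on $M$ and $N$ commute with the
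moves at $\D$, by the coherence laws of these bimodules. They therefore induce
associators and unitors for $H$, which inherit those laws, and the two actions
commute strictly. Now take $K$ to be the pullback of a string $\vec P$. Under
\eqref{eq:represent}, a functor $K\to H$ is a functor $M*K\to N$ with a move at
$\D$. Its moves correspond to moves at the remaining boundaries that commute with
the one at $\D$, and the axioms correspond. Thus
$\Mul(\vec P;H)\cong\Mul(M,\vec P;N)$.

For the last assertion, $M$, $\D_1*M$, and $\D_1*\D_1*M$ are twisted copresheaves
on $\A$. If they are strong, their pullbacks to $[n]$ are the strict colimits of
their pullbacks to the consecutive edges and vertices. The functor, move, and
equations that make up an object of $\Hc$ therefore glue uniquely.
\end{proof}

\subsection{The composition theorem}

\begin{theorem}[Calculus of twisted bimodules]\label{thm:main}
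For a double category $\A$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\A$ is hinged.
\item Every twisted copresheaf on $\A$ is strong.
\item The extension $[M,N]$ exists for all $M:\D\bito\A$ and $N:\D\bito\Cc$.
\item For every double functor $J:\D\to\A$, restriction
$J^*:\Psh(\A)\to\Psh(\D)$ has a right biadjoint.
\item Every such restriction preserves bipushouts.
\item Every pair $\A\bito\B\bito\Cc$ with $\Cc^\co$ hinged has a composite.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:hinge} gives (i)$\Leftrightarrow$(ii), and
Lemma~\ref{lem:extension} gives (ii)$\Rightarrow$(iii). For
(iii)$\Rightarrow$(iv), put $M=\A(J-,=)$. By Lemma~\ref{lem:yoneda}(ii),
\begin{equation}\label{eq:kan}
\Psh(\A)(F,[M,G])\simeq\Mul(M,F;G)\simeq\Psh(\D)(J^*F,G),
\end{equation}
pseudonaturally in $F$. The implication (iv)$\Rightarrow$(v) is immediate.

Assume (v). A functor $K\to\A_0$ determines a double functor $\Tight(K)\to\A$. The
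2-category $\Psh(\Tight(K))$ is equivalent to $\Cat/K$, whose forgetful 2-functor
to $\Cat$ has a right adjoint. So $(-)|_K$ sends the bipushout $R^{f,g}$ of
Corollary~\ref{cor:spine} to a bipushout of categories. By \eqref{eq:swap} and
Lemma~\ref{lem:pushout}, every $R_K$ is strong. Proposition~\ref{prop:hinge} now
gives (i).

Construction~\ref{con:tensor}, with Proposition~\ref{prop:hinge} applied to
$\Cc^\co$, gives (ii)$\Rightarrow$(vi). Conversely, assume (vi) and fix arrows
$x\xrightarrow{f}y\xrightarrow{g}z$. Let $\Lambda$ be the poset
$\bullet\leftarrow\bullet\to\bullet$. The diagram $R^f\leftarrow R^y\to R^g$ is a
bimodule $M:\A\bito\Loose(\Lambda)$. Let $N:\Loose(\Lambda)\bito\one$ be the
terminal bimodule. A multimorphism out of $(M,N)$ is a pseudococone under the
diagram, so by Corollary~\ref{cor:spine} the composite must be, up to
equivalence, the canonical cocone with vertex $R^{f,g}$.

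Let $P$ be a twisted copresheaf on $\A$ and $X$ a category. By definition,
$\Mul(P,M,N;X)$ is the pseudolimit of
\[
\Mul(P,R^f;X)\to\Mul(P,R^y;X)\leftarrow\Mul(P,R^g;X).
\]
Since the cocone is a composite, restriction from $\Mul(P,R^{f,g};X)$ to this
pseudolimit is an equivalence. By Lemma~\ref{lem:yoneda}(iii), this says that
$P|_{f,g}$ is the bipushout of $P|_f\leftarrow P|_y\to P|_g$. So $P$ is strong by
Lemma~\ref{lem:pushout}.
\end{proof}

\begin{remark}[Other formulas for the composite]
Condition (v) does not mention multimorphisms. In any equipment, restriction of
proarrows in one variable commutes with the left adjoint to restriction in the
other. For twisted bimodules, the left adjoint along $\Loose(\Lambda)\to\one$ is
the bipushout. So this law already fails over a double category that is not
hinged, before any formula for the composite has been chosen.
\end{remark}

\subsection{Products, duals, and equipments}

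Hinged double categories are not closed under products. The failure is what
singles out equipments.

\begin{lemma}[Product dichotomy]\label{lem:product}
If $\A\times\B$ is hinged, then every arrow of $\A$ has a weak companion or every
arrow of $\B$ has a weak conjoint.
\end{lemma}
\begin{proof}
Suppose that an arrow $f$ of $\A$ has no weak companion, and let $g$ be any arrow
of $\B$. Apply \eqref{eq:dichotomy} to the composable arrows $f\times1$ and
$1\times g$ of the product. In the first alternative, the $\A$-components of
$\delta$ and $\delta'$ lie over $(1,f)$ and $(f,1)$ and compose to $\id_f$, which
is excluded. In the second, their $\B$-components lie over $(g,1)$ and $(1,g)$
and compose to $\id_g$. So $g$ has a weak conjoint.
\end{proof}

\begin{theorem}[Classification]\label{thm:classes}
Let $\Kc$ be a class of double categories containing $\Loose(K)$ for every finite
poset $K$.
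\begin{enumerate}[(i)]
\item Twisted bimodules compose on $\Kc$ if and only if $\A$ and $\A^\co$ are
hinged for all $\A\in\Kc$.
\item If $\Kc$ is closed under binary products, this holds if and only if all
members of $\Kc$ have weak companions or all members have weak conjoints.
\item If $\Kc$ is closed under binary products and loose duals, it holds if and
only if all members of $\Kc$ are weak equipments.
\end{enumerate}
\end{theorem}
\begin{proof}
Sufficiency in (i) is Theorem~\ref{thm:main}. For necessity, the proof of
(vi)$\Rightarrow$(ii) used only the boundaries $\one$, $\A$, and
$\Loose(\Lambda)$. It shows that $\A$ is hinged, and its mirror image, using
$\Loose(\Lambda^\op)$, shows that $\A^\co$ is hinged.

Sufficiency in (ii) and (iii) follows from Example~\ref{ex:companions}. For
necessity in (ii), suppose that some $\A\in\Kc$ has an arrow with no weak
companion. For each $\B\in\Kc$ the product $\A\times\B$ is hinged, so $\B$ has weak
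conjoints by Lemma~\ref{lem:product}. Finally, when $\Kc$ is closed under loose
duals, each alternative in (ii) implies the other.
\end{proof}

\begin{corollary}[Strong twisted Homs]
A double category is a weak equipment if and only if its twisted Hom functor is
strong.
\end{corollary}
\begin{proof}
If $\A$ is a weak equipment, then so is $\A^\co\times\A$, and all its twisted
copresheaves are strong. Conversely, decompose the cell $\id_f$ along the two
factorizations of $f\times f$ into $1\times f$ and $f\times1$.
\end{proof}

\begin{corollary}[Strict double profunctors]\label{cor:strict}
Theorem~\ref{thm:classes} also holds for strict double categories and
profunctors internal to $\Cat$, where all moves are identities and the
equivalences in Definition~\ref{def:composite} are isomorphisms.
\end{corollary}
\begin{proof}
The copresheaves $R_K$ are now strict. By Proposition~\ref{prop:hinge}, $\A$ is
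hinged if and only if all strict copresheaves are strong. For sufficiency,
Construction~\ref{con:tensor} becomes a coequalizer, preserved by $U*(-)*V$ for
the same reason. For necessity, the equivalences of Lemma~\ref{lem:yoneda} become
isomorphisms. So $R^{f,g}$ is a strict pushout, and the proof of
(vi)$\Rightarrow$(ii) shows that $P|_{f,g}$ is the strict pushout described in
Lemma~\ref{lem:pushout}. Parts (ii) and (iii) follow from (i) as before.
\end{proof}

\section{Twisted presheaves and 2-toposes}

Throughout this section $\A$ is an arbitrary double category, with loose
bicategory $\Lb=\Lb\A$. Then $\Psh(\Lb)$ is the usual 2-category of pseudofunctors
$\Lb^\op\to\Cat$. We study the restriction
\[
\rho:\Psh(\A)\to\Psh(\Lb),
\]
which preserves finite bilimits and coproducts. By Lemma~\ref{lem:yoneda}, it is
the nerve of the \define{loose Yoneda embedding} $R:\Lb\to\Psh(\A)$, $x\mapsto R^x$.
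That is, $\rho F\simeq\Psh(\A)(R-,F)$, and $R$ is an equivalence on
hom-categories. Statements about copresheaves follow on replacing $\A$ by $\A^\co$.

\subsection{Diaconescu's theorem}

In a 2-category with finite bilimits, a morphism is \define{ff} if it is
representably fully faithful. It is \define{eso} if it is left orthogonal to all
ffs, or equivalently if every ff through which it factors up to isomorphism is an
equivalence. Left biadjoints preserve esos, since right biadjoints preserve ffs.
A pseudofunctor is \define{left exact} if it preserves finite bilimits.

A \define{Grothendieck 2-topos} $\X$ is a 2-category biequivalent to that of
category-valued stacks on a small 2-site. A pseudofunctor $E:\mathcal C\to\X$ on
a small bicategory has a cocontinuous extension $\widehat E:\Psh(\mathcal C)\to\X$,
with right biadjoint $Z\mapsto\X(E-,Z)$. It is \define{flat} if $\widehat E$ is
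left exact. We use three known results.
\begin{enumerate}[label=(T\arabic*)]
\item The inclusion of stacks into presheaves has a left exact left biadjoint
\cite{Str82}.
\item In a Grothendieck 2-topos, esos are stable under bipullback and every eso
$q:X\to Y$ is the quotient of its kernel \cite{Str82}. Explicitly, let $X_1$ be
the comma object $q/q$, with projections $d_0,d_1$, and let $X_2=X_1\times_XX_1$.
Then $\Hom(Y,Z)$ is equivalent to the category of \emph{descent data}: morphisms
$h:X\to Z$ with a 2-cell $hd_0\To hd_1$ satisfying a unit equation on $X$ and a
composition equation on $X_2$.
\item A left exact pseudofunctor from a small 2-category with finite bilimits to
$\Cat$ is flat \cite{DDS18}.
\end{enumerate}
Statement (T3) extends to any Grothendieck 2-topos as codomain. Indeed, one
includes the 2-topos into presheaves, extends pointwise, and reflects back using
(T1). In a 2-category of presheaves on a bicategory, the esos are the pointwise
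essentially surjective transformations.

A \define{subpresheaf} of a twisted presheaf is a subcategory that is closed under
the action and under vertical isomorphisms. If $\phi:F\to G$ is full on fibers,
the morphisms $i\cdot\phi(u)\cdot j$, with $i$ and $j$ vertical isomorphisms, form
a subpresheaf, the \define{image} of $\phi$. If the image is all of $G$, then
$\phi$ is full and is essentially surjective on fibers.

\begin{lemma}[Esos of twisted presheaves]\label{lem:eso}
A morphism of $\Psh(\A)$ is eso if it lands in no proper subpresheaf that is full
on fibers. Every eso is essentially surjective on fibers.
\end{lemma}
\begin{proof}
Let $\phi$ be ff. Testing on $R^x$ shows that it is fully faithful on fibers. If
$u,u'$ are parallel morphisms over $f$ with $\phi u=\phi u'$, testing on $R^f$
lifts the identity square between their images, so $u=u'$. Thus an ff whose image
is everything is an equivalence, which proves the first claim. For the second,
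any morphism factors through the full subpresheaf on the objects vertically
isomorphic to its values, and the inclusion of this subpresheaf is ff.
\end{proof}

\begin{construction}[Segal comparisons]
For a string of arrows $\sigma=(f_1,\dots,f_n)$, let $S^\sigma$ be the pointwise
colimit of $\rho R^{f_1}\leftarrow\rho R^{x_1}\to\cdots\to\rho R^{f_n}$, and let
\[
c_\sigma:S^\sigma\to\rho R^\sigma
\]
be the comparison. The morphisms in the diagram are strict and injective on
objects, so $S^\sigma$ is both a strict colimit and a bicolimit in $\Psh(\Lb)$.
The comparison is bijective on objects. Since $\rho R^K(w)=\A(w,-)|_K$, all the
$c_\sigma$ are equivalences if and only if all the copresheaves $\A(w,-)$ are
strong.
\end{construction}

\begin{lemma}\label{lem:local}
Suppose that $G\in\Psh(\Lb)$ and that every $\Hom(c_\sigma,G)$ is an equivalence.
Then the pseudofunctor $\Hom(\rho-,G)$ on $\Psh(\A)$ is birepresentable.
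\end{lemma}
\begin{proof}
Let $J:\Lb\to\A$ be the inclusion, and consider the functor $\Hc$ associated to
$M=\A(J-,=)$ and $N=G$. We have $\Hc(K)=\Hom(\rho R^K,G)$, and its restriction to
consecutive edges is $\Hom(c_\sigma,G)$. Since $c_\sigma$ is bijective on objects,
this functor lifts isomorphisms uniquely. An equivalence with that property is an
isomorphism. So $\Hc$ is Segal, and Lemma~\ref{lem:extension} and \eqref{eq:kan}
apply.
\end{proof}

By a \define{geometric morphism} $\X\to\Psh(\A)$ we mean a left exact
pseudofunctor $\Phi:\Psh(\A)\to\X$ having a right biadjoint. These form a
2-category with pseudonatural transformations and modifications.

\begin{theorem}[Loose Diaconescu]\label{thm:diaconescu}
Let $\A$ be a double category and $\X$ a Grothendieck 2-topos. Restriction along
the loose Yoneda embedding is a biequivalence
\[
\{\text{geometric morphisms }\X\to\Psh(\A)\}\ \simeq\
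\{\text{flat }E:\Lb\to\X\text{ such that $\widehat E$ inverts every $c_\sigma$}\},
\]
with inverse $E\mapsto\widehat E\rho$.
\end{theorem}
\begin{proof}
Let $\Phi$ be a geometric morphism with right biadjoint $\Psi$, and put $E=\Phi R$.
For a twisted presheaf $F$, let $q:X\to F$ be the canonical morphism from the
coproduct of one $R^x$ for each object of each fiber $Fx$.

\emph{Step 1: $\Phi q$ is eso.} Fix $f:x\to y$ and consider the string
$(1_x,f):[2]\to\A_0$. The vertex $0$ and the edge $12$ give a morphism
\[
j:R^x+R^f\to R^{1_x,f}.
\]
A subpresheaf that is full on fibers and contains the values of $j$ also contains
the generator over $0\to1$, because this generator is vertical. It is therefore
everything, and $j$ is eso by Lemma~\ref{lem:eso}. Now pull $j$ back along the
inclusion $R^f\to R^{1_x,f}$ of the edge $02$. Isomorphic objects have the same
index in $[2]$, and the domain of $j$ has no morphisms from index $0$ to index
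$2$. So the bipullback is the inclusion of the endpoints
\[
\partial_f:R^x+R^y\to R^f.
\]
Since $\Phi$ preserves esos and bipullbacks, $\Phi\partial_f$ is eso by (T2).

Each morphism $u$ of $F$, lying over $f_u$ say, determines a morphism
$R^{f_u}\to F$. Together these give an eso $\sum_uR^{f_u}\to F$, by
Lemma~\ref{lem:eso}. Its composite with $\sum_u\partial_{f_u}$ is sent to an eso
by $\Phi$, and it factors through $q$ up to isomorphism. So $\Phi q$ is eso.

\emph{Step 2: $\Phi\simeq\widehat E\rho$.} For $Z\in\X$, consider the functors
\[
\gamma_F:\X(\Phi F,Z)\simeq\Hom(F,\Psi Z)\xrightarrow{\ \rho\ }\Hom(\rho F,\rho\Psi Z).
\]
By Lemma~\ref{lem:yoneda}, $\gamma_X$ is an equivalence for any coproduct $X$ of
presheaves $R^x$. Both $\Phi q$ and $\rho q$ are esos in 2-toposes, and both $\Phi$
and $\rho$ preserve the kernel $X_1,X_2$ of $q$. By (T2), $\gamma_F$ is the functor
on descent data induced by $\gamma_X$, $\gamma_{X_1}$, and $\gamma_{X_2}$.

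We use this three times. Since $\gamma_X$ is faithful, $\gamma_F$ is faithful for
every $F$. In particular $\gamma_{X_1}$ is faithful, so it reflects the equation
defining a morphism of descent data, and $\gamma_F$ is fully faithful for every
$F$. In particular $\gamma_{X_1}$ and $\gamma_{X_2}$ are fully faithful, so descent
data lift, and $\gamma_F$ is an equivalence for every $F$.

As $\rho\Psi Z\simeq\X(E-,Z)$, this says that $\Phi\simeq\widehat E\rho$ is the
pointwise left Kan extension of $E$ along $R$. Hence restriction along $R$ is an
equivalence on hom-categories. Moreover, $\Phi$ preserves the bicolimits of
Corollary~\ref{cor:spine} and $\widehat E$ preserves the bicolimits $S^\sigma$, so
$\widehat E$ inverts every $c_\sigma$.

\emph{Step 3: $E$ is flat.} Choose a small full sub-2-category
$\mathcal C\subseteq\Psh(\A)$ containing the $R^x$ and closed under finite
bilimits. Let $r:\Psh(\mathcal C)\to\Psh(\Lb)$ be restriction along $R$. The
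pseudofunctor $\widehat Er$ is cocontinuous and sends $\mathcal C(-,F)$ to
$\widehat E\rho F\simeq\Phi F$. It is thus the cocontinuous extension of the left
exact pseudofunctor $\Phi|_{\mathcal C}$, and it is left exact by (T3). Since $R$
is an equivalence on hom-categories, the right biadjoint $r_*$ of $r$ satisfies
$rr_*\simeq1$. So $\widehat E\simeq(\widehat Er)r_*$ is left exact.

\emph{Step 4: the converse.} Let $E$ be flat and let $\widehat E$ invert every
$c_\sigma$. Then $\widehat E\rho$ is left exact and restricts to $E$. For $Z\in\X$,
the presheaf $G=\X(E-,Z)$ satisfies the hypothesis of Lemma~\ref{lem:local}. So
$\X(\widehat E\rho-,Z)\simeq\Hom(\rho-,G)$ is birepresentable, and $\widehat E\rho$
has a right biadjoint.
\end{proof}

When the twisted representables $\A(w,-)$ are strong, and in particular when $\A$
is hinged, the condition on the $c_\sigma$ is vacuous. Geometric morphisms are
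then simply the flat pseudofunctors on the loose bicategory.

\subsection{When twisted presheaves form a 2-topos}

\begin{definition}[Loosely generated arrows]
For an arrow $f$, let $\mathcal S_f$ be the smallest set of cells with target $f$
that
\begin{itemize}
\item contains the cells over $(1,f)$;
\item is closed under tight composition, on either side, with cells whose target
is an identity; and
\item is closed under $\alpha\odot(-)$ for arbitrary cells $\alpha$.
\end{itemize}
The arrow $f$ is \define{loosely generated} if $\id_f\in\mathcal S_f$.
\end{definition}

An arrow with a weak companion or a weak conjoint is evidently loosely generated.

\begin{lemma}\label{lem:conservative}
The restriction $\rho$ reflects equivalences if and only if every arrow is loosely
generated.
\end{lemma}
\begin{proof}
In $R^f=\A_1*[1]$, the morphisms over identities of $[1]$, together with the cells
in $\mathcal S_f$, form a subpresheaf having the same fibers as $R^f$. If $\rho$
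reflects equivalences, this is all of $R^f$, so $\id_f\in\mathcal S_f$.

Conversely, suppose that every arrow is loosely generated. Let $F'\subseteq F$ be
a subpresheaf containing all vertical morphisms, and let $u$ in $F$ lie over $f$.
By interchange and associativity, the cells $\alpha$ with $\alpha\odot u\in F'$
satisfy the three closure conditions. Hence $\id_f\odot u\in F'$, and so $F'=F$.
Applying this to images shows that any $\phi:F\to G$ that is an equivalence on
fibers is full. The diagonal from $F$ to the bipullback $F\times_GF$ is also an
equivalence on fibers. It is therefore full, which says that $\phi$ is faithful.
So $\phi$ is an equivalence.
\end{proof}

\begin{theorem}[Twisted presheaf 2-toposes]\label{thm:topos}
For a double category $\A$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Psh(\A)$ is a Grothendieck 2-topos.
\item The restriction $\rho:\Psh(\A)\to\Psh(\Lb\A)$ is a biequivalence.
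\item Every $\A(w,-)$ is strong and every arrow is loosely generated.
\end{enumerate}
If $\A$ is hinged, these hold if and only if each arrow has a weak companion or a
weak conjoint.
\end{theorem}
\begin{proof}
Assume (iii). By Lemma~\ref{lem:local}, $\rho$ has a right biadjoint $\rho_*$. Its
counit at $G$ is an equivalence, with components
\[
(\rho_*G)(x)\simeq\Hom(R^x,\rho_*G)\simeq\Hom(\Lb(-,x),G)\simeq G(x).
\]
By a triangle identity and Lemma~\ref{lem:conservative}, the unit is an
equivalence too. This gives (ii). Conversely, a biequivalence reflects
equivalences and preserves the bicolimits of Corollary~\ref{cor:spine}, so (ii)
implies (iii). Clearly (ii) implies (i).

Assume (i), and apply Theorem~\ref{thm:diaconescu} to the identity. The left
biadjoint $\widehat R$ of $\rho$ is left exact, and the counit is an equivalence by
Step 2. Using Lemma~\ref{lem:eso}, the composite $T=\rho\widehat R$ preserves
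finite bilimits, coproducts, and esos. The unit $\eta:1\to T$ is an equivalence on
representables, hence on their coproducts. For any $G$, take an eso $q:X\to G$
from such a coproduct. As $Tq$ is eso, $\eta_G$ is pointwise essentially
surjective. The sets of morphisms $qa\to qb$ in $G$ are the fibers of
$X_1\to X\times X$, and the corresponding sets in $TG$ are the fibers of
$TX_1\to TX\times TX$. Since $\eta_{X_1}$ is essentially surjective, it is
surjective on these fibers. So $\eta_G$ is full for every $G$. Then $\eta_{X_1}$ is
full, hence injective on these fibers, and so $\eta_G$ is faithful. This proves
(ii).

Finally, let $\A$ be hinged. Its twisted copresheaves are strong, so it remains to
show that a loosely generated arrow $f$ has a weak companion or a weak conjoint.
Consider the cells $\beta\cdot\varepsilon\cdot\gamma$, where $\varepsilon$ lies over
$(1,f)$ and $\beta,\gamma$ lie over $(g,1),(h,1)$ for some arrows $g,h$. These
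satisfy the first two closure conditions. They also satisfy the third. Indeed, the
copresheaf $R_{\A_0}=\A_1$ is strong, so a cell $\alpha$ with target $g\cdot h$ is a
composite $\alpha_1\cdot\alpha_2$ of cells with targets $g$ and $h$, and then
\begin{equation}\label{eq:slide}
\alpha\odot(\beta\cdot\varepsilon\cdot\gamma)
=(\alpha_1\odot\beta)\cdot(1\odot\varepsilon)\cdot(\alpha_2\odot\gamma).
\end{equation}
Thus $\id_f=\beta\cdot\varepsilon\cdot\gamma$, with $g\cdot h=f$. Apply
\eqref{eq:slide} to $\alpha=\id_f$, decomposed by \eqref{eq:dichotomy} for the pair
$(g,h)$. The three factors of $\id_f$ so obtained lie over $(1,1),(1,f),(f,1)$ or
over $(f,1),(1,f),(1,1)$. They give a weak companion or a weak conjoint,
respectively.
\end{proof}

\begin{example}[Independence]
The double category $\Tight([1])$ is hinged, but its twisted presheaves do not
form a 2-topos. In the other direction, let $\mathbb Q$ be the double category of
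commutative squares in $[1]$. It has companions, but its nontrivial arrow has no
weak conjoint. So $\mathbb Q^\co\times\mathbb Q$ is not hinged, by
Lemma~\ref{lem:product}. It nevertheless satisfies (iii). Its representables are
products of strong ones, and each $\id_f$ has the form
$\beta\cdot\varepsilon\cdot\gamma$ above because this is so in both factors.
\end{example}

\subsection{Twisted bimodules on equipments}

We return to the case singled out by Theorem~\ref{thm:classes}(iii) and identify
the resulting calculus.

\begin{theorem}[Twisted bimodules on equipments]\label{thm:collapse}
For weak equipments $\A$ and $\B$, restriction is a biequivalence from twisted
bimodules $\A\bito\B$ to pseudofunctors $(\Lb\A)^\op\times\Lb\B\to\Cat$. Moreover,
when all boundaries are weak equipments, restriction is an equivalence
\[
\Mul(M_1,\dots,M_n;X)\simeq\Mul(\rho M_1,\dots,\rho M_n;\rho X).
\]
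In particular, composites are computed by bicategorical coends.
\end{theorem}
\begin{proof}
The first claim is Theorem~\ref{thm:topos} for the weak equipment
$\A\times\B^\co$. It includes the case $n=1$ of the second. For $n>1$, consider the
canonical morphism $\rho[M_1,X]\to[\rho M_1,\rho X]$. By \eqref{eq:represent}, its
component at $(y,z)$ is the restriction
\[
\Hom\bigl(M_1(-,y),X(-,z)\bigr)\to\Hom\bigl(\rho M_1(-,y),\rho X(-,z)\bigr),
\]
which is an equivalence by Theorem~\ref{thm:topos}. By induction,
\begin{align*}
\Mul(M_1,\dots,M_n;X)&\simeq\Mul(M_2,\dots,M_n;[M_1,X])\\
&\simeq\Mul(\rho M_2,\dots,\rho M_n;[\rho M_1,\rho X])
\simeq\Mul(\rho M_1,\dots,\rho M_n;\rho X).
\end{align*}
Thus the restriction of a composite of $M$ and $N$ represents the multimorphisms
out of $(\rho M,\rho N)$, which is the universal property of their coend.
\end{proof}

Recall that a twisted adjunction between double functors
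$F:\D\rightleftarrows\E:G$ is an equivalence of twisted bimodules
$\E(F-,=)\simeq\D(-,G{=})$ \cite[\S4.2]{LMP26}.

\begin{corollary}[Twisted adjunctions and compactness]
Between weak equipments, twisted adjunctions $F\dashv G$ are equivalent to
biadjunctions between the underlying pseudofunctors of loose bicategories.
Likewise, for a monoidal equipment $\D$ with a double functor
$(-)^*:\D^\co\to\D$, equivalences of twisted functors
\[
\D(x\otimes y,z)\simeq\D(x,y^*\otimes z)
\]
are equivalent to pseudonatural equivalences of the same form in $\Lb\D$.
\end{corollary}
\begin{proof}
In both cases the two sides are twisted bimodules between weak equipments, so
Theorem~\ref{thm:collapse} applies.
\end{proof}

\begin{remark}[Outlook]
The corollary makes twisted adjunctions on equipments easy to construct, since
compatibility with tight morphisms comes for free. It also limits what they can
determine. On $\Prof$, the double functor sending a category to the Cauchy
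completion of its opposite is loosely equivalent to the opposite, so it satisfies
the same twisted adjunction. Any sharper uniqueness of duals must come from
another axiom, such as the involutivity required in \cite{Pat24}. Similarly,
Theorems~\ref{thm:diaconescu} and~\ref{thm:topos} concern the 2-category of twisted
presheaves. They show that a notion of double topos meant to remember the tight
morphisms of an equipment will need structure beyond this 2-category.
\end{remark}

\end{document}
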